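\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[letterpaper, hmargin=1.3in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The Deligne--Simpson problem for non-orientable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Deligne--Simpson problem for punctured non-orientable surfaces of any genus and arbitrary conjugacy classes in $GL_n(\C)$. We treat both ordinary local systems and the twisted local systems studied by Letellier and Rodriguez-Villegas. In the twisted case an irreducible solution exists if and only if the determinants of the classes have product $1$ and the corresponding problem on the orientation cover is solvable. For the projective plane this gives a criterion in terms of the roots of a doubled star-shaped graph. The proof combines middle convolution with a parameter count, which produces real points on moduli spaces of parabolic Higgs bundles.
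\end{abstract}

\maketitle

\section{Introduction}

Let $C=(C_1,\dots,C_k)$ be a tuple of conjugacy classes in $G=GL_n(\C)$. The Deligne--Simpson problem asks whether there is an irreducible local system on a sphere with $k$ punctures whose local monodromies lie in these classes. In this paper we answer the same question on the connected sum $\Sigma$ of $r\ge1$ projective planes. The fundamental group of $\Sigma$ with $k\ge 1$ punctures is
\[
\Pi=\langle a_1,\dots,a_r,y_1,\dots,y_k \mid a_1^2\cdots a_r^2\,y_1\cdots y_k=1\rangle .
\]
There are two natural equations to consider. Writing $\sigma(D)=(D^t)^{-1}$, they are
\begin{align}
D_1^2\cdots D_r^2\,A_1\cdots A_k&=1,\label{equntw}\\
D_1\sigma(D_1)\cdots D_r\sigma(D_r)\,A_1\cdots A_k&=1,\label{eqtw}
\end{align}
with $D_j\in G$ and $A_i\in C_i$. A solution of the {\em untwisted} equation (\ref{equntw}) is a representation of $\Pi$, and irreducibility has its usual meaning. A solution of the {\em twisted} equation (\ref{eqtw}) is a homomorphism $\Pi\to G\rtimes\langle\sigma\rangle$, with $a_j\mapsto D_j\sigma$. It restricts to a representation of the subgroup $\Pi_0$ of orientation-preserving loops, and we call the solution {\em irreducible} if this representation is.\\

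On the sphere, the first general results are due to Simpson \cite{simprod}, Katz \cite{katz} and Kostov \cite{kos}. Crawley-Boevey \cite{cb} conjectured a complete answer in terms of roots. Sufficiency was proved by Crawley-Boevey and Shaw \cite{cbs}, and necessity by Crawley-Boevey and Hubery \cite{cbh} and by Shu \cite{shu}. For non-orientable surfaces, Letellier and Rodriguez-Villegas \cite{lrv} counted over finite fields the solutions of (\ref{equntw}) without punctures, and those of (\ref{eqtw}) for generic semisimple classes. Scognamiglio \cite{sco} described the twisted moduli space in examples on the Klein bottle. As far as we know, no criterion for the existence of irreducible solutions has been given for either equation.\\

The orientation cover of $\Sigma$ has genus $g=r-1$. A solution of (\ref{eqtw}) restricts on it to a solution of the {\em doubled} equation
\begin{equation}\label{eqdouble}
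[Y_1,Z_1]\cdots[Y_g,Z_g]\,A_1\cdots A_k\,A'_1\cdots A'_k=1,\qquad A_i,A'_i\in C_i .
\end{equation}
It also forces $\Delta(C)=\prod_i\det C_i$ to equal $1$. Our main result is that there is no other obstruction.

\begin{theorem}\label{thmmain}
Let $r\ge1$ and let $C_1,\dots,C_k$ be any conjugacy classes in $GL_n(\C)$. Equation (\ref{eqtw}) has an irreducible solution if and only if $\Delta(C)=1$ and (\ref{eqdouble}) has an irreducible solution.
\end{theorem}

The theorem asserts that a certain involution of the moduli space of irreducible solutions of (\ref{eqdouble}) has a fixed point, with a prescribed value of a sign attached to it. The closest earlier statement we know of is that of Falbel and Wentworth \cite{fw}, for unitary local systems on a sphere and a reflection fixing the punctures.

The proof follows Kostov's plan of lowering the rank by middle convolution and then constructing solutions directly. For the construction we pass to Higgs bundles, as Simpson did in \cite{simprod}. There the involution becomes a real structure (compare \cite{bs}). We show that Higgs bundles whose underlying parabolic bundle has extra endomorphisms depend on too few parameters to fill the moduli space. What remains is open in an affine bundle over a stack with Zariski dense real points.

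\subsection{Explicit criteria}
We now state the answer for each surface. For $A_i\in C_i$ put
\[
s_i=\min_{\xi\in\C}\rank(A_i-\xi),\qquad s=s_1+\dots+s_k .
\]
We call $C$ {\em exceptional} if $n=2m$, each $C_i$ contains the direct sum of $m$ copies of a $2\times2$ matrix $B_i$, and exactly two of the $B_i$ are non-scalar. In this case we put $c=\prod_i\det B_i$. The vector $\alpha$ attached to $(C_1,\dots,C_k,C_1,\dots,C_k)$, the function $p$ and the numbers $\xi^{[\beta]}$ are defined in \S\ref{secroots}.

\begin{theorem}[Twisted equation, projective plane]\label{thmrp2}
Let $r=1$ and $\Delta(C)=1$.
\begin{itemize}
\item[(1)] Equation (\ref{eqtw}) has an irreducible solution if and only if $\alpha$ is a positive root and $p(\alpha)>\sum_t p(\beta_t)$ for every decomposition $\alpha=\sum_t\beta_t$ into two or more positive roots with all $\xi^{[\beta_t]}=1$.
\item[(2)] If $s\ge n$ and $C$ is not exceptional, an irreducible solution always exists.
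\item[(3)] If $C$ is exceptional, an irreducible solution exists if and only if $m$ is odd and $c$ is a primitive $m$-th root of unity.
\end{itemize}
\end{theorem}

This is the principal case. On the other surfaces no roots are needed.

\begin{theorem}[Twisted equation, $r\ge2$]\label{thmhigher}
Let $r\ge2$ and $\Delta(C)=1$. If $r\ge3$, or if some $C_i$ is non-scalar, then (\ref{eqtw}) has an irreducible solution. If $r=2$ and the classes are scalars with product $\zeta$, it has one if and only if $n$ is odd and $\zeta$ is a primitive $n$-th root of unity.
\end{theorem}

The scalar case on the Klein bottle should be compared with the examples of \cite{sco}.

\begin{theorem}[Untwisted equation]\label{thmuntw}
Let $n\ge2$. Equation (\ref{equntw}) has an irreducible solution in exactly the following cases:
\begin{itemize}
\item[(1)] $r\ge3$;
\item[(2)] $r=2$, and either $n=2$ or some $C_i$ is non-scalar;
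\item[(3)] $r=1$, $s\ge n$, and either $n\le4$ or $C$ is not exceptional.
\end{itemize}
\end{theorem}

The untwisted problem is much the easier of the two, since every invertible matrix is a square. Most of the existence statement in (3) comes from a theorem of Gerhardt \cite{ger}.

In all three equations a scalar class can be absorbed into one of the other classes. We will do this whenever it is convenient.

\subsection{Structure of paper}
In \S\ref{secroots} we recall the solution on the sphere and prove an inequality for doubled dimension vectors. In \S\ref{sectwisted} we interpret (\ref{eqtw}) in terms of pairings and show that middle convolution respects them. In \S\ref{sechiggs} we construct solutions from real Higgs bundles. Theorems \ref{thmmain}, \ref{thmrp2} and \ref{thmhigher} are proved in \S\ref{secsoltw}, and Theorem \ref{thmuntw} in \S\ref{secsoluntw}.

\section{Roots and the orientable problem}\label{secroots}

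\subsection{The theorem on the sphere}
Let $S$ be a finite subset of a closed oriented surface of genus $g$. For each $x\in S$ fix a conjugacy class, a matrix $A_x$ in it, and numbers $\xi_{x1},\dots,\xi_{xw_x}\in\C^\times$ with $\prod_j(A_x-\xi_{xj})=0$. Form the star-shaped graph with central vertex $0$ and, for each $x$, a leg with vertices $[x,1],\dots,[x,w_x-1]$. Define a vector $\alpha$ on its vertices by
\[
\alpha_0=n,\qquad \alpha_{xj}=\rank\,(A_x-\xi_{x1})\cdots(A_x-\xi_{xj}).
\]
The {\em multiplicities} of an integer vector $\beta$ are $\nu_{xj}=\beta_{x,j-1}-\beta_{xj}$ for $1\le j\le w_x$, where $\beta_{x0}=\beta_0$ and $\beta_{xw_x}=0$. Put $\xi^{[\beta]}=\prod_{x,j}\xi_{xj}^{\nu_{xj}}$ and
\[
(\beta,\gamma)=(2-2g)\beta_0\gamma_0+2\sum_{v\ne0}\beta_v\gamma_v-\sum_{\text{edges }uv}(\beta_u\gamma_v+\beta_v\gamma_u).
\]
Finally let
\begin{equation}\label{eqp}
p(\beta)=1-\tfrac12(\beta,\beta)=1+(g-1)\beta_0^2+\frac12\sum_{x\in S}\Big(\beta_0^2-\sum_j\nu_{xj}^2\Big).
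\end{equation}
When $g=0$, a {\em root} means a root of the Kac--Moody algebra of the graph.

\begin{theorem}[\cite{cbs}, \cite{cbh}, \cite{shu}]\label{thmdsp}
Let $g=0$. An irreducible local system with the given local monodromy classes exists if and only if $\alpha$ is a positive root, $\xi^{[\alpha]}=1$, and $p(\alpha)>\sum_tp(\beta_t)$ for every decomposition $\alpha=\sum_t\beta_t$ into two or more positive roots with all $\xi^{[\beta_t]}=1$.
\end{theorem}

\subsection{Doubled dimension vectors}
Let $\pi\colon X\to\Sigma$ be the orientation cover and $\tau$ its deck transformation. The base point and the loops $y_i$ may be taken inside a disc in $\Sigma$. Lift this disc to $X$, let $x_1,\dots,x_k$ be the punctures in the lift, and orient $X$ so that the lifted loops are positive. Choose a compatible complex structure for which $\tau$ is antiholomorphic. From now on
\[
S=\{x_1,\dots,x_k,\tau x_1,\dots,\tau x_k\},\qquad U=X\setminus S .
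\]
A local system on $U$ has {\em type $C$} if its monodromies about $x_i$ and $\tau x_i$ both lie in $C_i$, for every $i$. Such local systems correspond to solutions of (\ref{eqdouble}).

For $x=x_i$ or $\tau x_i$, list the non-zero numbers $\rank(A_i-\xi)^{l-1}-\rank(A_i-\xi)^l$, for $\xi\in\C$ and $l\ge1$, as $\mu_{x1}\ge\dots\ge\mu_{xw_x}$. Let $\xi_{xj}$ be the eigenvalue belonging to $\mu_{xj}$, using the same order at both points. Then all entries of $\alpha$ are positive, its multiplicities are the $\mu_{xj}$, and $\xi^{[\alpha]}=\Delta(C)^2$. We have $s_i=n-\mu_{x_i1}$, so the coordinate vectors $e_v$ satisfy
\begin{equation}\label{eqfund}
(\alpha,e_0)=(2-2g)n-2s,\qquad(\alpha,e_{xj})=\mu_{x,j+1}-\mu_{xj}\le0 .
\end{equation}

\begin{definition}
The pair $(r,C)$ is {\em hyperbolic} if $r\ge3$, or $r=2$ and some $C_i$ is non-scalar, or $r=1$, $s\ge n$ and $C$ is not exceptional.
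\end{definition}

\begin{lemma}\label{lemineq}
Let $(r,C)$ be hyperbolic. If $\alpha=\gamma_1+\dots+\gamma_T$, where $T\ge2$ and the $\gamma_t$ are non-zero vectors of non-negative integers, then $\sum_tp(\gamma_t)\le p(\alpha)-1$.
\end{lemma}
\begin{proof}
Since $p(\alpha)-\sum_tp(\gamma_t)=1-T-\frac12\sum_t(\gamma_t,\alpha-\gamma_t)$, it is enough to show that $(\beta,\alpha-\beta)\le-2$ whenever $0\le\beta\le\alpha$ and $\beta\ne0,\alpha$.

By (\ref{eqfund}), $(\alpha,e_v)\le0$ for all $v$. Suppose that all these numbers vanish. Then the multiplicities at each puncture are equal, and $\sum_i(1-1/w_{x_i})=1-g$. So either $g=1$ and all classes are scalar, or $g=0$, two of the $w_{x_i}$ equal $2$ and the others equal $1$. In the second case $C$ is exceptional. Both cases are excluded, so some $(\alpha,e_v)$ is negative.

Put $t_v=\beta_v/\alpha_v\in[0,1]$. Expanding both sides verifies the following identity, which goes back to Kac \cite{kac}:
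\[
(\beta,\alpha-\beta)=\sum_v\alpha_vt_v(1-t_v)(\alpha,e_v)-\sum_{\text{edges }uv}\alpha_u\alpha_v(t_u-t_v)^2 .
\]
The right hand side is non-positive. It can vanish only if $t_v$ is constant and equal to $0$ or $1$. Hence $(\beta,\alpha-\beta)<0$.

Now we use the doubling. Suppose $0<\beta_0<n$. Let $\beta'$ be obtained from $\beta$ by copying the leg at each $x_i$ onto the leg at $\tau x_i$, and $\beta''$ by copying in the other direction. Then $(\beta',\alpha-\beta')$ and $(\beta'',\alpha-\beta'')$ are even, and they are negative by the previous paragraph. Their average is $(\beta,\alpha-\beta)$, which is therefore at most $-2$. If $\beta_0=0$, then $(\beta,\beta)$ is even and is positive by (\ref{eqp}), while $(\beta,\alpha)\le0$. This gives the same bound. If $\beta_0=n$, exchange $\beta$ and $\alpha-\beta$.
\end{proof}

We will use the fact that every non-scalar matrix $A$ belongs to an irreducible pair $(A,Y)$ with $Y \in G$. Indeed, in a general basis all off-diagonal entries of $A$ are non-zero, and one can take $Y$ diagonal with distinct entries.

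\begin{proposition}\label{propcover}
If $(r,C)$ is hyperbolic and $\Delta(C)=1$, then (\ref{eqdouble}) has an irreducible solution.
\end{proposition}
\begin{proof}
Let $g=0$. The vector $\alpha$ has connected support and $(\alpha,e_v)\le0$ for all $v$, so it is a root \cite{kac}. Apply Theorem \ref{thmdsp} and Lemma \ref{lemineq}.

Let $g\ge2$. Take $(Y_1,Z_1)$ irreducible and choose all the other matrices except $Y_2,Z_2$ arbitrarily. Every matrix of determinant $1$ is a commutator \cite{sho}, so we can solve for $Y_2,Z_2$.

Let $g=1$, and number the classes so that $C_1$ is non-scalar. By varying $A_1'$ we can make $B=A_2\cdots A_kA'_1\cdots A'_k$ non-scalar. For general $Y$ the pair $(A_1,Y)$ is irreducible, and each of $Y$, $YA_1$ has distinct eigenvalues. By Sourour's theorem \cite{sou}, a non-scalar invertible matrix is a product of two matrices with any prescribed eigenvalues compatible with its determinant. So $B=M^{-1}N$ with $M$ conjugate to $YA_1$ and $N$ conjugate to $Y$. After conjugating the factors of $B$ simultaneously, we have $M=YA_1$. Then $YA_1B=ZYZ^{-1}$ for some $Z$, and $[Z,Y^{-1}]A_1B=1$.
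\end{proof}

\section{Twisted local systems}\label{sectwisted}

\subsection{Pairings and signs}
\begin{definition}
Let $\epsilon=\pm1$. A {\em pairing of sign $\epsilon$} on a local system $L$ on $U$ is a flat family of non-degenerate bilinear maps $\langle\ ,\ \rangle_u\colon L_u\times L_{\tau u}\to\C$ such that $\langle w,v\rangle_{\tau u}=\epsilon\langle v,w\rangle_u$.
\end{definition}

If $L$ has type $C$ then so does $\tau^*L^\vee$, because $\tau$ reverses small loops and a matrix is conjugate to its transpose. If $L$ is irreducible and $L\cong\tau^*L^\vee$, the isomorphism is unique up to a scalar. It therefore gives a pairing of a well-defined sign, which we call the {\em sign} of $L$. Signs multiply under tensor products. The next lemma is standard (see \cite[\S4]{lrv}, \cite[\S2.2]{sco}).

\begin{lemma}\label{lemdict}
Equation (\ref{eqtw}) has an irreducible solution if and only if there is an irreducible local system of type $C$ and sign $+1$.
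\end{lemma}
\begin{proof}
Let $D\in G$ act on $\C^n\oplus\C^n$ by $(D,\sigma(D))$, and let $\sigma$ exchange the summands. This identifies $G\rtimes\langle\sigma\rangle$ with the group preserving both the quadratic form $(v,w)\mapsto v^tw$ and the unordered pair of summands. So a solution of (\ref{eqtw}) gives an orthogonal local system on the punctured surface $\Sigma$, locally split into two isotropic halves which are exchanged along orientation-reversing loops. Such an object is the same as $\pi_*L$, for a local system $L$ on $U$ with a pairing of sign $+1$. The monodromy of $L$ is the restriction to $\Pi_0$, and its monodromy about $x_i$ is $A_i$. The construction is reversible.
\end{proof}

\begin{lemma}\label{lemsign}
Let $r=1$. If a local system of type $C$ has a pairing of sign $\epsilon$, then $\Delta(C)=\epsilon^n$. If $n=1$, any local system of type $C$ has a pairing of sign $\Delta(C)$.
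\end{lemma}
\begin{proof}
The determinant of the pairing has sign $\epsilon^n$, so we may assume $n=1$. The fibre of $\pi_*L$ carries the form with matrix $\left(\begin{smallmatrix}0&1\\ \epsilon&0\end{smallmatrix}\right)$. The loop $a_1$ acts by an antidiagonal isometry, and the square of such a matrix is $\epsilon$. The relation in $\Pi$ now gives $\epsilon\Delta(C)=1$. For the last statement, a rank one local system on a punctured sphere is determined by its local monodromies, so $L\cong\tau^*L^\vee$.
\end{proof}

\subsection{Middle convolution}
In this subsection $r=1$, so $X=\mathbb{P}^1$. Let $\xi_x\in\C^\times$ for $x\in S$, and suppose that $\lambda=\prod_x\xi_x\ne1$. On the complement of the diagonal in $U\times U$ there is a unique rank one local system $K$ with monodromy $\lambda$ about the diagonal and $\xi_x^{-1}$ about both $\{x\}\times U$ and $U\times\{x\}$. Write $K_y$ for its restriction to $(U\setminus y)\times\{y\}$. The {\em middle convolution} $MC_K(L)$ is the local system on $U$ whose fibre at $y$ is the image of
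\[
H^1_c(U\setminus y,L\otimes K_y)\longrightarrow H^1(U\setminus y,L\otimes K_y).
\]
This is the formulation of \cite{simkatz}. If one places $\infty$ in $U$, it is Katz's $MC_\lambda$, preceded and followed by a rank one twist.

\begin{theorem}[Katz \cite{katz}; see also \cite{dr}]\label{thmmc}
Let $L$ be irreducible of rank $n\ge2$, with local monodromies $A_x$. Then $L'=MC_K(L)$ is irreducible of rank $n'=\sum_x\rank(A_x-\xi_x)-n\ge1$, and $MC_{K^\vee}(L')\cong L$. The local monodromy $A'_x$ of $L'$ is determined up to conjugacy by the following condition: the restriction of $\xi_xA'_x$ to the image of $A'_x-\xi_x^{-1}$ is similar to the restriction of $\lambda\xi_x^{-1}A_x$ to the image of $A_x-\xi_x$.
\end{theorem}

We also need Scott's inequality \cite{scott}. It says that a local system of rank $n$ on a punctured sphere with no trivial subsystem or quotient satisfies $\sum_x\rank(A_x-1)\ge2n$.

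\begin{proposition}\label{propmc}
Let $r=1$, $n\ge2$ and $s<n$, and suppose there is an irreducible local system of type $C$. Then there are a tuple $C'$ of classes of rank $n'=2s-n\ge1$ and a sign $\epsilon_0$ such that:
\begin{itemize}
\item[(1)] $\Delta(C')=\Delta(C)$, and there is an irreducible local system of type $C'$;
\item[(2)] if there is an irreducible local system of type $C'$ and sign $\epsilon$, then there is one of type $C$ and sign $\epsilon_0\epsilon$.
\end{itemize}
\end{proposition}
\begin{proof}
Choose $\xi_i$ with $\rank(A_i-\xi_i)=s_i$, and put $\xi_{x_i}=\xi_{\tau x_i}=\xi_i$. Then $\lambda=\rho^2$, where $\rho=\prod_i\xi_i$. If $\lambda=1$, a rank one twist of the given local system would violate Scott's inequality. So $\lambda\ne1$ and Theorem \ref{thmmc} applies. The resulting classes at $x_i$ and $\tau x_i$ agree, and we call this class $C'_i$. The determinant of a matrix $B$ equals that of its restriction to the image of $B-1$. Hence $\det C'_i=\xi_i^{-n'}\lambda^{s_i}\xi_i^{-n}\det C_i$, and
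\[
\Delta(C')=\rho^{2s-n-n'}\Delta(C)=\Delta(C).
\]
This proves (1).

If $L'$ is any irreducible local system of type $C'$, then $L=MC_{K^\vee}(L')$ is irreducible of type $C$. For $n'\ge2$ this follows from Theorem \ref{thmmc} applied to $K^\vee$. For $n'=1$ it holds because there is only one such $L'$.

The involution $\tau\times\tau$ reverses the small loops about all the removed divisors. By uniqueness of $K$ we have $(\tau\times\tau)^*K\cong K^\vee$. So $K^\vee$ has a pairing with respect to $\tau\times\tau$, of some sign $\epsilon_0$. Suppose $L'$ has sign $\epsilon$. For $a\in L_y$ and $b\in L_{\tau y}$ define
\[
\langle a,b\rangle_y=\int_{U\setminus y}a\cup\tau^*b,
\]
using the pairing on $L'\otimes K^\vee$ for the coefficients. This is flat in $y$, and it is non-degenerate by Poincar\'e duality. Exchanging $a$ and $b$ produces the factor $\epsilon_0\epsilon$ from the coefficients, a factor $-1$ from the cup product, and a factor $-1$ because $\tau$ reverses orientation. Thus $L$ has sign $\epsilon_0\epsilon$.
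\end{proof}

\section{Real Higgs bundles}\label{sechiggs}

Throughout this section $(r,C)$ is hyperbolic and $\Delta(C)=1$. Our goal is to construct an irreducible local system of type $C$ and sign $+1$. We write $p=p(\alpha)$, and $\Omega$ for the canonical bundle of $X$.

\subsection{Simpson's correspondence}
A parabolic Higgs bundle consists of a holomorphic bundle $E$ on $X$, a filtration of each fibre $E_x$, $x\in S$, with weights in $[0,1)$, and a map $\theta\colon E\to E\otimes\Omega(S)$ whose residues preserve the filtrations.

\begin{theorem}[Simpson \cite{simharm}]\label{thmsimpson}
Irreducible local systems on $U$ correspond to stable parabolic Higgs bundles of parabolic degree $0$ whose residues have purely imaginary eigenvalues. The Jordan blocks of the monodromy at $x$ with eigenvalue $\exp(-2\pi ia+4\pi b)$, where $a\in[0,1)$ and $b\in\mathbb{R}$, have the same sizes as those of $\Res_x\theta$ with eigenvalue $ib$ on the graded piece of weight $a$. The local system is given by the flat connection $\nabla+\theta+\theta^*$. Here $\nabla$ is the Chern connection of the harmonic metric adapted to the weights, and this metric is unique up to a constant.
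\end{theorem}

This is the case of trivially filtered local systems in the main theorem of \cite{simharm}, together with the table of residues given there.

Write $\xi_{xj}=\exp(-2\pi ia_{xj}+4\pi b_{xj})$. In this section we reorder the indices $j$ so that the $a_{xj}$ are non-decreasing, keeping the previous order among equal values. By (\ref{eqp}), $p$ depends only on the multiplicities and not on their order. Since $\Delta(C)=1$ and the data at $x$ and $\tau x$ agree, we have
\begin{equation}\label{eqdegree}
d:=-\sum_{x,j}\mu_{xj}a_{xj}\in2\mathbb{Z},\qquad\sum_{x,j}\mu_{xj}b_{xj}=0 .
\end{equation}

Let $\PP$ be the stack of bundles $E$ of rank $n$ and degree $d$ with flags
\[
E_x=F_{x0}\supset F_{x1}\supset\dots\supset F_{xw_x}=0,\qquad\dim F_{x,j-1}/F_{xj}=\mu_{xj}\qquad(x\in S).
\]
It is smooth and irreducible of dimension $p-1$. Endomorphisms of $E$ will be required to preserve the flags, and $E$ is {\em simple} if $\End(E)=\C$. Let $\HH$ be the stack of pairs $(E,\phi)$ with $E\in\PP$, $\phi\colon E\to E\otimes\Omega(S)$ and
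\begin{equation}\label{eqres}
(\Res_x\phi-b_{xj})F_{x,j-1}\subseteq F_{xj}\quad\text{for all }x,j.
\end{equation}
Giving $F_{x,j-1}/F_{xj}$ the weight $a_{xj}$ makes $(E,\theta=i\phi)$ a parabolic Higgs bundle of parabolic degree $0$. Let $\HH^\circ\subseteq\HH$ be the locus where it is stable and has the Jordan blocks corresponding to type $C$. The second condition says that on each graded piece of the weight filtration the maps in (\ref{eqres}) are surjective. Hence $\HH^\circ$ is open.

The stack $\HH^\circ$ is non-empty. Indeed, Proposition \ref{propcover} and Theorem \ref{thmsimpson} give a stable parabolic Higgs bundle with the right Jordan blocks. We obtain the flags by refining its filtrations, using the images of the successive products of the operators $\Res_x\phi-b_{xj}$ on each graded piece.

\begin{lemma}\label{lemfibre}
The fibre of $\HH\to\PP$ over $E$ is empty or is an affine space of dimension $p-1+\dim\End(E)$. Over the open substack of simple bundles, $\HH$ is an affine bundle. Every irreducible component of $\HH$ has dimension at least $2p-1$.
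\end{lemma}
\begin{proof}
Two solutions of (\ref{eqres}) differ by a section of the sheaf $\mathcal{S}$ of maps $E\to E\otimes\Omega(S)$ whose residues send $F_{x,j-1}$ into $F_{xj}$. This sheaf is Serre dual to the sheaf of flag-preserving endomorphisms. Thus $\chi(\mathcal{S})=p-1$ and $H^1(\mathcal{S})=\End(E)^*$, which gives the first statement.

The obstruction to solving (\ref{eqres}) lies in $H^1(\mathcal{S})$. It is the functional
\[
f\longmapsto\sum_{x,j}b_{xj}\tr(f\,|\,F_{x,j-1}/F_{xj}).
\]
By (\ref{eqdegree}) it vanishes on the identity. This gives the second statement.

Locally on a smooth chart of $\PP$, the cohomology of $\mathcal{S}$ is computed by a map of vector bundles $V^0\to V^1$ with $\rank V^0-\rank V^1=p-1$. Then $\HH$ is the preimage in $V^0$ of a section of $V^1$ representing the obstruction. Both this section and the image of $V^0$ lie in the kernel of the surjection $V^1\to\mathcal{O}$ given by evaluation on the identity. So $\HH$ is cut out by $\rank V^1-1$ equations, and each component has dimension at least $(p-1)+(p-1)+1$.
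\end{proof}

\subsection{Counting parameters}
We next bound the part of $\HH$ lying over bundles which are not simple. Estimates of this kind express the ``very good'' property of Beilinson and Drinfeld, which Soibelman \cite{soi} applied to the problem on the sphere. We use a stratification by Jordan type, as in Laumon \cite{lau} and Schiffmann \cite{sch}.

Bundles with flags of lengths $w_x$, with repetitions allowed, are the torsion-free coherent sheaves on the orbifold curve with a point of order $w_x$ at each $x\in S$. Coherent sheaves on this orbifold form an abelian category in which $\Ext^2=0$. Let $\chi=\dim\Hom-\dim\Ext^1$ be its Euler form on numerical classes. The stack of sheaves of class $\gamma$ is smooth of dimension $-\chi(\gamma,\gamma)$. Rank and flag multiplicities are additive functions of the class. For the class of a bundle, $1-\chi(\gamma,\gamma)$ is given in terms of them by the right hand side of (\ref{eqp}).

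\begin{lemma}\label{lemnilp}
The stack of pairs $(E,f)$, where $f\in\End(E)$, $f^l=0$ and $f^{j-1}E/f^jE$ has a given class $\gamma_j$ for $1\le j\le l$, has dimension at most $-\sum_j\chi(\gamma_j,\gamma_j)$.
\end{lemma}
\begin{proof}
We use induction on $l$, the case $l=1$ being clear. Put $I=fE$ and $f_I=f|_I$. The pair $(I,f_I)$ has classes $\gamma_2,\dots,\gamma_l$. So it is enough to show that the pairs $(E,f)$ with given $(I,f_I)$ depend on at most $-\chi(\gamma_1,\gamma_1)$ parameters.

The kernel $N$ and cokernel $Q_I$ of $f_I$ both have class $\gamma_2$. The map $f$ induces a surjection from $Q=E/I$ to $Q_I$, whose kernel has class $\eta=\gamma_1-\gamma_2$. Choosing first this kernel and then the extension, we see that the surjections $Q\to Q_I$ form a stack of dimension
\[
-\chi(\eta,\eta)-\chi(\gamma_2,\eta)=-\chi(\gamma_1,\eta).
\]

It remains to choose an extension $0\to I\to E\to Q\to0$ together with a map $E\to I$ extending $f_I$. These data are classified by morphisms in the derived category from $Q$ to the complex $f_I\colon I\to I$, placed in degrees $-1$ and $0$. The complex has cohomology $N$ and $Q_I$. Hence the data inducing a given map $Q\to Q_I$ form a torsor under $\Ext^1(Q,N)$, and each has automorphism group $\Hom(Q,N)$. This contributes $-\chi(\gamma_1,\gamma_2)$. The two contributions add up to $-\chi(\gamma_1,\gamma_1)$.
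\end{proof}

\begin{proposition}\label{propsimple}
There is a point $(E,\phi)\in\HH^\circ$ with $E$ simple.
\end{proposition}
\begin{proof}
Let $\mathcal{N}$ be the stack of pairs $(E,f)$ with $E\in\PP$ and $f\in\End(E)$ non-scalar. Split $E$ into the generalised eigenbundles of $f$, and let $\gamma_1,\dots,\gamma_T$ be the non-zero classes attached as in Lemma \ref{lemnilp} to the nilpotent parts of $f$ on these summands. Then $T\ge2$, and $f$ has at most $T$ eigenvalues. So the stratum of $\mathcal{N}$ with these discrete invariants has dimension at most $\sum_t(1-\chi(\gamma_t,\gamma_t))$.

Each $\gamma_t$ is the class of a bundle. Indeed, for nilpotent $f$ the quotient $f^{j-1}E/f^jE$ has the same class as the subsheaf $\ker f\cap f^{j-1}E$. So the $\gamma_t$ have positive ranks and non-negative multiplicities, which add up to $n$ and to the $\mu_{xj}$. Restoring the original order of the indices $j$ gives a decomposition of $\alpha$ as in Lemma \ref{lemineq}. There are countably many strata, so $\dim\mathcal{N}\le p-1$.

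Let $\PP_e\subseteq\PP$ be the locus where $\dim\End(E)=e$. For $e\ge2$ we conclude that $\dim\PP_e+e\le p-1$. By Lemma \ref{lemfibre}, the part of $\HH$ over $\PP_e$ has dimension at most $2p-2$. But the non-empty open substack $\HH^\circ$ has dimension at least $2p-1$.
\end{proof}

\subsection{Real points}
The pair $(X,\tau)$ is a real curve. The data at $x$ and $\tau x$ agree and the $b_{xj}$ are real, so $\PP$ and $\HH$ are defined over $\mathbb{R}$. A real point of $\PP$ is a bundle $E$ with an antiholomorphic, fibrewise antilinear lift $J$ of $\tau$ which respects the flags and satisfies $J^2=1$. For a real point of $\HH$ we also require that $J$ commutes with $\phi$.

\begin{lemma}\label{lemreal}
The stack $\HH^\circ$ has a real point.
\end{lemma}
\begin{proof}
By (\ref{eqdegree}) the degree $d$ is even. For $y\in X$, the bundle $E_0=\mathcal{O}^{\,n-1}\oplus\mathcal{O}\big(\tfrac d2(y+\tau y)\big)$ has a natural lift $J$. Choosing any flags at the $x_i$ and transporting them by $J$ gives a real point of $\PP$.

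Choose a real basis of sections of $E_0(N(y+\tau y))$, for large $N$. The usual Quot scheme construction, with flags added, then gives a smooth real variety $R$ with a smooth map to $\PP$ and a real point over $E_0$. We may replace $R$ by the component containing this point. By the implicit function theorem, $R(\mathbb{R})$ is Zariski dense in $R$.

By Lemma \ref{lemfibre} and Proposition \ref{propsimple}, the simple bundles which lift to $\HH^\circ$ form a non-empty open substack of $\PP$. Since $\PP$ is irreducible, its preimage in $R$ is non-empty, and so contains a real point. Let $E$ be the corresponding bundle. The fibre of $\HH$ over $E$ is an affine space defined over $\mathbb{R}$, and it meets $\HH^\circ$ in a non-empty Zariski open set. This set contains a real point $\phi$.
\end{proof}

\begin{theorem}\label{thmhyp}
If $(r,C)$ is hyperbolic and $\Delta(C)=1$, there is an irreducible local system of type $C$ and sign $+1$.
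\end{theorem}
\begin{proof}
Let $(E,\phi,J)$ be a real point of $\HH^\circ$ and let $\theta=i\phi$. Theorem \ref{thmsimpson} gives a harmonic metric $h$ and an irreducible local system $L$ of type $C$, with connection $\nabla+\Psi$, where $\Psi=\theta+\theta^*$. We take $h$ to be linear in the first variable.

Since $J$ is antilinear, it anticommutes with $\theta$. The metric $\overline{h(Jv,Jw)}$ is therefore harmonic for $-\theta$, and hence for $\theta$. It is adapted to the same weights, so it is a positive constant times $h$. The constant is $1$ because $J^2=1$. Thus $J$ preserves $\nabla$ and anticommutes with $\Psi$. In other words, it carries $\nabla+\Psi$ to $\nabla-\Psi$.

As $\Psi$ is self-adjoint, we have $d\,h(e,e')=h((\nabla+\Psi)e,e')+h(e,(\nabla-\Psi)e')$. It follows that the non-degenerate bilinear maps
\[
\langle v,w\rangle_u=h(v,Jw),\qquad v\in E_u,\ w\in E_{\tau u},
\]
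are flat. Finally $\langle w,v\rangle_{\tau u}=h(w,Jv)=\overline{h(Jw,v)}=\langle v,w\rangle_u$.
\end{proof}

\section{Solution of the twisted problem}\label{secsoltw}

The conditions in Theorem \ref{thmmain} are clearly necessary. We prove sufficiency, and the explicit criteria, one surface at a time.

\subsection{Case of $r\ge2$}
Let $\Delta(C)=1$. If $(r,C)$ is hyperbolic, Theorem \ref{thmhyp} and Lemma \ref{lemdict} give an irreducible solution. Otherwise $r=2$, and we may assume that $k=1$ and $C_1=\{\zeta\}$, with $\zeta^n=1$.

The doubled equation is then $[Y,Z]=\zeta^{-2}$. Its irreducible solutions are the clock and shift matrices, rescaled. Their dimension is the order of $\zeta^2$, and they are classified by the scalars by which the corresponding powers of $Y$ and $Z$ act. So a solution of rank $n$ exists if and only if $\zeta^2$ has order $n$. Since $\zeta^n=1$, this means that $n$ is odd and $\zeta$ is primitive.

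Suppose this holds. Then $Y^n=\det Y$ and $Z^n=\det Z$, so there is exactly one irreducible local system $L$ of type $C$ with trivial determinant. Hence $L\cong\tau^*L^\vee$, and $L$ has a sign $\epsilon$. The trivial local system $\det L$ has sign $+1=\epsilon^n$, so $\epsilon=1$. This proves Theorem \ref{thmhigher}, and Theorem \ref{thmmain} for $r\ge2$.

\subsection{Case of $r=1$, exceptional classes}
We will use an elementary fact about $2\times2$ matrices.

\begin{lemma}\label{lemtwo}
Fix two non-scalar classes in $GL_2(\C)$ whose determinants have product $c$. For all but finitely many $z\in\C^\times$, they contain an irreducible pair whose product has eigenvalues $z$ and $c/z$.
\end{lemma}
\begin{proof}
The classes contain $\left(\begin{smallmatrix}a&1\\0&a'\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}b&0\\t&b'\end{smallmatrix}\right)$ for every $t\ne0$. The product has trace $ab+a'b'+t$, which takes every value but one. If the pair is reducible, then $z\in\{ab,ab',a'b,a'b'\}$.
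\end{proof}

\begin{proposition}\label{propexc}
Let $r=1$ and let $C$ be exceptional, with $\Delta(C)=1$. The following are equivalent:
\begin{itemize}
\item[(1)] (\ref{eqtw}) has an irreducible solution;
\item[(2)] (\ref{eqdouble}) has an irreducible solution;
\item[(3)] $m$ is odd and $c$ is a primitive $m$-th root of unity.
\end{itemize}
\end{proposition}
\begin{proof}
We may assume $k=2$. Clearly (1) implies (2). Assume (2). The graph is $\widetilde D_4$ and $\alpha=m\delta$, where $\delta=(2;1,1,1,1)$ and $\xi^{[\delta]}=c^2$. Every positive multiple of $\delta$ is a root with $p=1$, so Theorem \ref{thmdsp} forces $c^2$ to have order exactly $m$. Since $c^m=\Delta(C)=1$, we get (3).

Assume (3), and take $z$ general. Let $V$ have basis $v_j,w_j$ for $j\in\mathbb{Z}/m$, and let $V_j$ be the span of $v_j,w_j$. By Lemma \ref{lemtwo} there are $A_1\in C_1$ and $A_2\in C_2$ which preserve each $V_j$, act on it as an irreducible pair, and satisfy
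\[
A_1A_2\,v_j=zc^{-j}v_j,\qquad A_1A_2\,w_j=z^{-1}c^{\,j+1}w_j .
\]
These $2m$ eigenvalues are distinct. Let $D$ act on the plane with ordered basis $w_j,v_{j+1}$ by
\[
\begin{pmatrix}0&t_j\\1&0\end{pmatrix},\qquad t_j=zc^{-j-1}.
\]
On this plane $D\sigma(D)=\mathrm{diag}(t_j,t_j^{-1})$. Hence $D\sigma(D)A_1A_2=1$.

Let $W\ne0$ be a subspace invariant under $\Pi_0$. It is invariant under $A_1A_2$, so it is spanned by basis vectors. It contains $v_j$ if and only if it contains $w_j$. The image of $\Pi_0$ also contains the two matrices $D\sigma(A_i)D^{-1}$. They preserve the plane $DV_{j+1}$, spanned by $w_j$ and $v_{j+2}$, and act irreducibly on it. So $W$ contains $w_j$ if and only if it contains $v_{j+2}$. Since $m$ is odd, $W=V$.
\end{proof}

\subsection{Case of $r=1$, arbitrary classes}
Middle convolution can change the sign, so we prove a statement for both signs at once.

\begin{theorem}\label{thmsigns}
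Let $r=1$ and $\epsilon=\pm1$. There is an irreducible local system of type $C$ and sign $\epsilon$ if and only if $\Delta(C)=\epsilon^n$ and there is an irreducible local system of type $C$.
\end{theorem}
\begin{proof}
Necessity, and the case $n=1$, are given by Lemma \ref{lemsign}. We prove sufficiency by induction on $n$.

Suppose $s\ge n$. For $\epsilon=1$ apply Theorem \ref{thmhyp} or Proposition \ref{propexc}. For $\epsilon=-1$, let $M$ be the rank one local system with monodromy $-1$ about $x_1$ and $\tau x_1$, and trivial monodromy elsewhere. It has sign $-1$. Tensoring with $M$ exchanges type $C$ with type $C^-=(-C_1,C_2,\dots,C_k)$, which has the same value of $s$ and satisfies $\Delta(C^-)=1$. So the result follows from the case $\epsilon=1$.

Suppose $s<n$ and $n\ge2$, and take $C'$ as in Proposition \ref{propmc}. Its rank $n'=2s-n$ is less than $n$ and has the same parity. If $n$ is even, then $\Delta(C')=1$. By induction both signs occur for $C'$, and therefore both occur for $C$. If $n$ is odd, the sign $\epsilon$ occurs for $C'$ by induction. So some sign occurs for $C$, and by Lemma \ref{lemsign} it is $\Delta(C)=\epsilon$.
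\end{proof}

Taking $\epsilon=1$ and using Lemma \ref{lemdict} completes the proof of Theorem \ref{thmmain}. Part (1) of Theorem \ref{thmrp2} then follows from Theorem \ref{thmdsp}, part (2) from Theorem \ref{thmhyp}, and part (3) from Proposition \ref{propexc}.

\section{Solution of the untwisted problem}\label{secsoluntw}

In this section $n\ge2$ and we prove Theorem \ref{thmuntw}. Every element of $G$ is a square, so (\ref{equntw}) can be solved for $D_1$ whatever the other matrices are.

\subsection{Case of $r\ge2$}
If $r\ge3$, take $(D_2,D_3)$ irreducible. If $r=2$ and $A_i$ is non-scalar, take $(D_2,A_i)$ irreducible. If $r=2$ and all classes are scalar, rescaling $D_1$ reduces the equation to $D_1^2D_2^2=1$. The Klein bottle group has an abelian subgroup of index $2$, so its irreducible representations have dimension at most $2$. For $n=2$, two general reflections give an irreducible solution.

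\subsection{Case of $r=1$}
Suppose there is an irreducible solution. After rescaling the $A_i$ and $D_1$, we may assume $\rank(A_i-1)=s_i$. The restriction $L$ to $\Pi_0$ is either irreducible or a sum of two irreducibles of rank $n/2$. It has no non-zero invariant vector, since otherwise the representation would factor through $\Pi/\Pi_0$. Its local monodromies lie in the classes $C_i$ and $C_i^{-1}$, so Scott's inequality gives $s\ge n$.

Suppose in addition that $C$ is exceptional, with $k=2$. Apply Theorem \ref{thmdsp} to an irreducible summand of $L$, taking for the $\xi_{xj}$ the eigenvalues of $B_1,B_2,B_1^{-1},B_2^{-1}$. Its dimension vector $\beta$ is a root of $\widetilde D_4$, and now $\xi^{[\delta]}=1$. If $\beta_0>2$, then $\beta-\delta$ is a positive root with $\xi^{[\beta-\delta]}=1$, and $p(\beta)\le1\le p(\delta)+p(\beta-\delta)$. This contradicts the theorem. So $\beta_0\le2$, and $n\le4$.\\

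Conversely, let $s\ge n$. If $n=2$, two of the classes are non-scalar and Lemma \ref{lemtwo} gives an irreducible pair in them. For $n\ge3$, Gerhardt's theorem \cite{ger} says that non-central classes of $SL_n(\C)$ contain a tuple generating a Zariski dense subgroup if $s\ge n$, unless there are just two classes and both have quadratic minimal polynomial. A class with quadratic minimal polynomial has $s_i\le n/2$, so the excluded case with $s\ge n$ is exactly the exceptional one. After rescaling the classes, this gives an irreducible solution whenever $C$ is not exceptional.

It remains to treat exceptional $C$ with $n=4$ and $k=2$. Choose $(B_1,B_2)$ irreducible, with $Z=B_1B_2$ diagonal and non-scalar. Let $H\in GL_2(\C)$ be diagonal, with $H^2$ not a multiple of $Z$. On $\C^2\oplus\C^2$ put
\[
A_i=\begin{pmatrix}B_i&0\\0&HB_iH^{-1}\end{pmatrix},\qquad D=\begin{pmatrix}0&Z^{-1}\\1&0\end{pmatrix}.
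\]
Then $A_i\in C_i$ and $D^2A_1A_2=1$. The two summands are irreducible representations of $\Pi_0$. On them the pair $(A_i,D^{-1}A_iD)$ acts by
\[
(B_i,\ HB_iH^{-1})\qquad\text{and}\qquad(HB_iH^{-1},\ ZB_iZ^{-1}).
\]
An isomorphism between the summands would be a multiple of both $H$ and $ZH^{-1}$, which is impossible. Since $D$ exchanges the summands, the solution is irreducible. This completes the proof of Theorem \ref{thmuntw}.

\end{document}
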